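\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BK{\mathbb K}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\F{\mathcal F}
\def\Sk{\mathcal S}
\def\Ap{\mathcal A}
\def\one{\mathbf 1}
\def\ord{\mathrm{ord}}

\begin{document}

\title{Colored Jones Function, Jones Slopes and Normal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Jones slope of every knot is the boundary slope of a normal
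surface, in every triangulation of the knot exterior with one vertex on the
boundary. This is the Slope Conjecture with `essential' replaced by `normal'.
Then we show that the Jones slopes survive in the classical limit of the
recursion for the colored Jones function, so that the AJ Conjecture for a knot
implies its Slope Conjecture. Finally we give a combinatorial condition on a
triangulation under which a Jones slope is the slope of an essential surface.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of the Results}

This paper grew out of the question of what the combinatorial formulas for the
colored Jones function say about the knot. Loebl \cite{Lo}, building on
\cite{GLo}, writes the function as a sum over integer flows on a graph and over
chord diagrams. Each term has an explicit degree, but the terms cancel. The Slope
Conjecture of Garoufalidis \cite{G2} predicts that the degree which remains is
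governed by a surface in the knot exterior. The known cases are proved by
controlling the cancellation for a special family of knots. Here we produce a
surface for all knots. The surface is normal, and I prove that its slope is the
slope of an essential surface only under an additional hypothesis. So the
Slope Conjecture itself is not proved here.

The argument has three steps. We fix a triangulation of the exterior of the knot
$K$. Next to the $n$-colored knot we place an arbitrary link $L$ running along the
edges of the triangulation. Such a link is described by a non-negative integer
$w_e$ for each edge $e$ and, once its crossings are smoothed, by a chord diagram
at each vertex.

First we show that a Jones slope defines a number $u(L)$, which measures the size
of the part of the bracket of $K\cup L$ that belongs to this slope. It grows at
most linearly with $w$.

Then we maximize $u(L)$ minus a small multiple of $\sum_e w_e^2$, and we take the
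gradient $\ell$ of the subtracted term at the maximum.

Finally we move single strands. Pushing a strand across a face shows that $\ell$
satisfies the triangle inequality. Kauffman's relation inside a tetrahedron shows
that it satisfies the four point condition. These are exactly the conditions for
$\ell$ to be the weight vector of a normal surface.

Throughout, $X$ is the exterior of a knot $K\subset S^3$, and $\mu,\lambda$ are
its meridian and preferred longitude. The {\it slope} of a simple closed curve
$a\mu+b\lambda$ on $\partial X$ is $a/b$. A {\it boundary slope} is the slope of
the boundary curves of an essential surface in $X$.

\subsection{Colored Jones function and its slopes}

Let $\langle\ \rangle\in\BZ[A^{\pm1}]$ be the Kauffman bracket, equal to $1$ on
the empty link. Let $S_0=1$, $S_1=z$, $S_{n+1}=zS_n-S_{n-1}$, and let $S_n(K)$ be
the corresponding combination of parallels of the $0$-framed knot $K$. The
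{\it colored Jones function} is the sequence
$$
J_n=(-1)^n\langle S_n(K)\rangle,\qquad t=A^{-4}.
$$
It belongs to the $(n+1)$-dimensional representation of $\mathfrak{sl}_2$. For
large $n$, the highest and the lowest degree of $J_n$ in $t$ are quadratic
polynomials in $n$ with periodic rational coefficients \cite{G3}.

\begin{definition}
A number $r$ is a {\it Jones slope} of $K$ if the highest or the lowest degree of
$J_n$ in $t$ equals $\frac r4n^2+O(n)$ along some arithmetic progression.
\end{definition}

The {\it Slope Conjecture} \cite{G2} says that every Jones slope is a boundary
slope. It is known for adequate knots \cite{FKP}, for iterated torus knots and
graph knots \cite{KT,MT}, for 2-fusion knots \cite{GV}, for many Montesinos knots
\cite{GLV}, and for certain satellites of these \cite{KT,BMT}.

\subsection{Normal surfaces}

Let $\T$ be a triangulation of $X$, not necessarily simplicial, with exactly one
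vertex on $\partial X$. Every knot exterior has such triangulations, even with no
other vertex \cite{JS}. Let $E$ be the set of edges. Three of them lie in
$\partial X$, and any two of these form a basis of $H_1(\partial X)$.

A properly embedded surface is {\it normal} if it meets each tetrahedron in
triangles, which cut off a vertex, and quadrilaterals, which separate two opposite
edges. Its {\it weight} on an edge is the number of points in which it meets the
edge. Let $N(\T)$ be the set of all $r$ for which there is a normal surface whose
boundary is non-empty and consists of curves of slope $r$. Jaco and Sedgwick
\cite[Section 3]{JS} proved that $N(\T)$ is finite. It contains the boundary
slopes, since essential surfaces can be made normal. Our main result is the following.

\begin{theorem}
\label{thm.main}
For every knot $K$ and every triangulation $\T$ of its exterior with one vertex on
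the boundary, all Jones slopes of $K$ belong to $N(\T)$.
\end{theorem}

The closest earlier result known to me is that of Lee \cite{Le}, who associates
normal surfaces, in a triangulation built from a knot diagram, with certain terms
of colored Khovanov homology. Normal surfaces were used to test the conjecture in
\cite{DG,KL}. By Theorem \ref{thm.main}, the Slope Conjecture would follow from a
positive answer to a question in which no quantum invariant occurs.

\begin{question}
If $r\in N(\T)$ for every $\T$, must $r$ be a boundary slope?
\end{question}

\subsection{The recursion and the A-polynomial}

Two operators act on sequences with values in $\BQ(A)$:
$$
(xf)(n)=A^{2n+2}f(n),\qquad (yf)(n)=f(n+1).
$$
By \cite{GLe1}, there is a non-zero operator
$R_K=\sum_{j=0}^da_j(A,x)y^j$ such that $(R_KJ)(n)=0$ for all large $n$. We take
$d$ minimal, and we take $a_j\in\BQ[A,x]$ without a common factor. Putting $A=-1$
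we get a non-zero polynomial $\overline R_K(x,y)$ in commuting variables.

For each representation $\pi_1X\to SL_2(\BC)$, consider the pairs $(x,y)$ of
eigenvalues of $\mu$ and $\lambda$ on a common eigenvector. The Zariski closure of
the set of these pairs in $(\BC^*)^2$ is the union of a curve and a finite set.
The equation $\Ap_K(x,y)$ of the curve is the {\it A-polynomial} \cite{CCGLS}; we
include the factor $y-1$.

\begin{definition}
A rational number $r$ is a {\it slope of} a Laurent polynomial $\sum p_{ij}x^iy^j$
if the function $i-rj$ attains its maximum or its minimum on
$\{(i,j):p_{ij}\ne0\}$ at least twice.
\end{definition}

The slopes of a product are the slopes of its factors, and a polynomial in $x$
alone has none. Every slope of $\Ap_K$ is a boundary slope \cite{CCGLS}.

\begin{theorem}
\label{thm.limit}
Every Jones slope of $K$ is a slope of $\overline R_K$.
\end{theorem}

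\begin{corollary}
If every irreducible factor of $\overline R_K$ which involves $y$ divides $\Ap_K$,
then the Slope Conjecture holds for $K$.
\end{corollary}

The hypothesis is a part of the AJ Conjecture \cite{G1}. A recent preprint
\cite{LLS} reports that the full AJ Conjecture fails. The connection between the
two conjectures is discussed in \cite{G4}. The difficulty removed by Theorem
\ref{thm.limit} is that a vertex of the Newton polygon of $R_K$ might disappear at
$A=-1$.

\subsection{Essential surfaces}
\label{sub.ess}

Now let $\T$ have only one vertex. Each edge has two {\it ends} at this vertex, and
each corner of a face lies between two ends. Let $\ell\in\BR_{\ge0}^E$. We say that
$\ell$ {\it cuts} the corner between the sides $a,b$ of a face with third side $c$
if $\ell_a+\ell_b>\ell_c$. For the weights of a normal surface, this means that the
surface has an arc around that corner.

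\begin{definition}
Let $\Gamma(\ell)$ be the graph whose vertices are the ends and whose edges are the
corners cut by $\ell$. Give both ends of $e$ the weight $\ell_e$. We call $\ell$
{\it balanced} if no component of $\Gamma(\ell)$ has more than half of the total
weight. A normal surface is balanced if its weight vector is.
\end{definition}

For example the link of the vertex is not balanced, since its graph is connected.
Two normal surfaces are {\it compatible} if together they use at most one type of
quadrilateral in each tetrahedron. A curve on $\partial X$ is {\it trivial} if it
bounds a disc there.

\begin{theorem}
\label{thm.ess}
Let $r$ be a Jones slope of $K$, and let $\T$ be a one-vertex triangulation of $X$
with no boundary edge of slope $r$. Then at least one of the following holds.
\begin{enumerate}
\item[1.] $r$ is a slope of $\Ap_K$, and hence a boundary slope.
\item[2.] There is a non-empty balanced normal surface $F_0$ whose boundary curves,
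if any, are trivial, and which is compatible with a normal surface having a boundary
curve of slope $r$.
\end{enumerate}
\end{theorem}

Whether the second alternative holds can be decided by solving finitely many linear
programs.

\subsection{Skein degrees}

The topological part of the proofs uses very little about the Jones polynomial.
Let $H$ be a regular neighbourhood in $X$ of the 1-skeleton of $\T$. It consists of
a ball for each vertex and a tube $D^2\times I$ for each edge. The manifold $X$ is
obtained from $H$ by adding 2-handles and 3-handles, so every link in $X$ can be
isotoped into $H$. A link in $H$ has {\it weights} $w\in\BN^E$ if it meets the tube
of each edge $e$ in $w_e$ strands of the form $\{\text{point}\}\times I$. Inside the
balls it is arbitrary. We write $|w|$ for the Euclidean norm.

If $\sigma$ is a non-trivial simple closed curve on $\partial X$ and $L$ is a link,
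then $\sigma\cdot L$ is the union of $L$ and of $\sigma$ pushed slightly into $X$.

\begin{definition}
\label{def.deg}
Let $r\in\BQ$ and put $\psi(a\mu+b\lambda)=a-rb$. A {\it skein degree of slope $r$}
is a function $u$ from isotopy classes of unoriented, unframed links in $X$ to
$\BR\cup\{-\infty\}$, not identically $-\infty$, with the following properties.
\begin{enumerate}
\item[(D1)] If three links differ only in a ball, where they show a crossing and
its two smoothings, then each of the three values of $u$ is at most the maximum of
the other two.
\item[(D2)] $u(\sigma\cdot L)\le u(L)+|\psi(\sigma)|$, with equality if
$\psi(\sigma)\ne0$.
\item[(D3)] There is a constant $C$ such that $u(L)\le C(1+|w|)$ whenever $L$ has
weights $w$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm.skein}
If there is a skein degree of slope $r$, then $r\in N(\T)$.
\end{theorem}

\begin{remark}
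The model for Theorem \ref{thm.skein} is the theorem of Culler and Shalen
\cite{CS}, in which the orders of poles of traces give an action on a tree. A skein
degree need not be invariant under homotopy, so that construction is not available.
The use of a Euclidean norm to pass from local to global statements goes back to
Bieri and Strebel \cite{BS}. The passage from the skein module to the recursion is
due to Frohman, Gelca and Lofaro \cite{FGL}.
\end{remark}

\section{Proofs and Comments}

\subsection{Weights of normal surfaces}

We call $\ell\in\BR_{\ge0}^E$ {\it normal} if
\begin{enumerate}
\item[(N1)] $\ell_a\le\ell_b+\ell_c$ whenever $a,b,c$ are the sides of a face, in any
order;
\item[(N2)] $\ell_a+\ell_{a'}\le\max(\ell_b+\ell_{b'},\ell_c+\ell_{c'})$ whenever
$aa',bb',cc'$ are the pairs of opposite edges of a tetrahedron, in any order.
\end{enumerate}
Here and below, different sides may be the same edge of $\T$. Condition (N2) says
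that two of the three sums are equal and the third is not larger. Prescribing the
position of this third sum in each tetrahedron defines a rational polyhedral cone of
normal vectors. We call it a {\it normal cone}. There are finitely many normal cones,
and they cover all normal vectors. The next lemma is well known.

\begin{lemma}
\label{lem.weights}
A normal vector with even integer entries is the weight vector of a normal surface.
Vectors from one normal cone give compatible surfaces.
\end{lemma}

\begin{proof}
Number the vertices of a tetrahedron so that
$\ell_{12}+\ell_{34}\le\ell_{13}+\ell_{24}=\ell_{14}+\ell_{23}$. Take
$\frac12(\ell_{13}+\ell_{24}-\ell_{12}-\ell_{34})$ quadrilaterals separating $12$
from $34$. At the vertices $1,2,3,4$ take, respectively,
$$
\tfrac12(\ell_{12}+\ell_{13}-\ell_{23}),\quad
\tfrac12(\ell_{12}+\ell_{23}-\ell_{13}),\quad
\tfrac12(\ell_{34}+\ell_{13}-\ell_{14}),\quad
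\tfrac12(\ell_{34}+\ell_{14}-\ell_{13})
$$
triangles. These numbers are non-negative integers and they give the right weights.
The arcs in a face are determined by the weights of its sides, so the pieces match.
\end{proof}

In the same way the boundary of a normal surface is determined by its weights on
the boundary edges. A normal curve of slope $r=a/b$, in lowest terms, has weights
$|b\,\psi(e)|$, and the trivial normal curve has weights $2,2,2$.

\subsection{Moving one strand}

Let $u$ be a skein degree of slope $r$. For $w\in\BN^E$ let $U(w)$ be the supremum
of $u$ over all links with weights $w$. For other $w\in\BZ^E$ let $U(w)=-\infty$.
The unit vector of an edge $e$ is denoted by $\one_e$.

We will use two observations. First, (D1) applied to a curl shows that adding a
trivial circle does not increase $u$. Suppose we project a part of $L$ to a surface,
smooth its crossings in all possible ways and delete contractible circles. Then
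$u(L)$ is at most the largest value of $u$ on the resulting links. We call this
{\it resolving} $L$.

Second, the strands in a tube may be moved to any positions in its cross-section.
This is an isotopy which changes only the tangles in the balls.

\begin{lemma}
\label{lem.interior}
With the notation of {\rm(N1)} and {\rm(N2)}, the following holds for $w\in\BN^E$.
\begin{enumerate}
\item[1.] If $w_a\ge1$ then $U(w)\le U(w-\one_a+\one_b+\one_c)$.
\item[2.] If $w'=w-\one_a-\one_{a'}\in\BN^E$ then
$U(w)\le\max\bigl(U(w'+\one_b+\one_{b'}),\,U(w'+\one_c+\one_{c'})\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, put one strand of the tube of $a$ next to the face and push it
across the face. It then runs through the tubes of $b$ and $c$.

For the second part, push one strand along $a$ and one strand along $a'$ into the
tetrahedron. Look at the tetrahedron along the line through the midpoints of $a$
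and $a'$. We see a square with diagonals $a,a'$, so the two strands form one
crossing. Its smoothings can be pushed into the tubes of $b,b'$ and of $c,c'$,
respectively. Now apply (D1).
\end{proof}

\begin{lemma}
\label{lem.boundary}
Let $a$ be a boundary edge with $\rho=|\psi(a)|>0$, and let $w\in\BN^E$.
\begin{enumerate}
\item[1.] $U(w+\one_a)\ge U(w)+\rho$.
\item[2.] $U(w)\le\rho w_a+C'(1+\sum_{e\ne a}w_e)$, where $C'$ does not depend on $w$.
\item[3.] If $b\neq a$ is a boundary edge and $w_b\ge1$, then
$U(w)+\rho\le U(w-\one_b+\one_a)+|\psi(b)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is (D2) for $\sigma=a$.

For the second part, consider the solid torus formed by the tube of $a$ and the ball
of the boundary vertex. Write it as a product of an annulus and an interval, so that
the tube lies over a sector of the annulus, the inner side lies in $\partial X$, and
the strands of all other tubes arrive at the outer side. Resolve a link with weights
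$w$ in this annulus. Each resulting diagram has $j\le w_a$ circles around the annulus.
It also has at most $\sum_{e\ne a}w_e$ disjoint arcs with both ends on the outer
circle, and after an isotopy each of them crosses the sector at most once. The circles
are innermost, so the link is $a\cdots a\cdot L'$ with $j$ factors $a$. The weight of
$L'$ on $a$ is at most $\sum_{e\ne a}w_e$, and its other weights are those of $w$.
Now apply (D2) and (D3).

For the third part we may assume that $U(w)$ is finite. Glue a collar
$\partial X\times[0,3]$ to $X$. Let $D$ be the disc in which the ball of the boundary
vertex meets $\partial X$, and enlarge this ball by $D\times[0,2]$. Let $T_0$ be the
one-holed torus $\partial X\setminus\operatorname{int}D$. For a primitive class
$v\in H_1(\partial X)$, consider the links made of
\begin{itemize}
\item $(w-\one_b)_e$ strands in the tube of each edge $e$,
\item one properly embedded arc of class $\pm v$ in $T_0\times\{1\}$,
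\item arbitrary tangles in the balls.
\end{itemize}
Let $W(v)=W(-v)$ be the supremum of $u$ over these links. Two arcs of the same class
are isotopic if their ends may slide on $\partial D$, and the sliding can be absorbed
in the ball. So $W(v)$ may be computed with any one fixed arc. Pushing the arc down
into a tube, or lifting a strand out of it, gives
$$
W(b)=U(w),\qquad W(a)=U(w-\one_b+\one_a).
$$

Let $v,\sigma$ be a basis of $H_1(\partial X)$. Draw a closed curve of class $\sigma$
in $T_0\times\{2\}$ which crosses over the arc of class $v$ once. The smoothings of
this crossing are arcs of classes $v+\sigma$ and $v-\sigma$ with the same ends. We apply
(D1) and (D2), and take the supremum over the rest of the link:
\begin{align}
W(v)+|\psi(\sigma)|&\le\max\bigl(W(v+\sigma),W(v-\sigma)\bigr)
\qquad\text{if }\psi(\sigma)\ne0,\label{eq.a}\\
W(v+\sigma)&\le\max\bigl(W(v)+|\psi(\sigma)|,W(v-\sigma)\bigr).\label{eq.b}
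\end{align}
Using \eqref{eq.a} twice with $\sigma=a$, we get
$$
W(b)+2\rho\le\max\bigl(W(b+2a),W(b),W(b-2a)\bigr).
$$
Using \eqref{eq.b} with $v=\pm a$ and $\sigma=b\pm a$, we get
$$
W(b\pm2a)\le\max\bigl(W(a)+\rho+|\psi(b)|,\,W(b)\bigr).
$$
Since $W(b)$ is finite and $\rho>0$, it follows that
$W(b)+2\rho\le W(a)+\rho+|\psi(b)|$.
\end{proof}

\subsection{A maximum principle: proof of Theorem \ref{thm.skein}}

\begin{definition}
A vector $\ell\in\BR^E_{\ge0}$ is {\it tangent} to $U$ along a sequence
$w^k\in\BN^E$ if each $U(w^k)$ is finite, if $w_e^k\to\infty$ whenever $\ell_e>0$,
and if
\begin{equation}
\label{eq.tangent}
\limsup_{k\to\infty}\bigl(U(w^k+\delta)-U(w^k)\bigr)\le\ell\cdot\delta
\qquad\text{for each }\delta\in\BZ^E.
\end{equation}
\end{definition}

\begin{lemma}
\label{lem.tangent}
A tangent vector $\ell$ is normal. If $a,b$ are boundary edges and $\psi(a)\ne0$, then
\begin{equation}
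\label{eq.excess}
0\le\ell_b-|\psi(b)|\le\ell_a-|\psi(a)|.
\end{equation}
\end{lemma}

\begin{proof}
Condition (N1) is trivial if $\ell_a=0$. Otherwise the first part of Lemma
\ref{lem.interior} applies to $w^k$ for large $k$, and \eqref{eq.tangent} gives
$0\le-\ell_a+\ell_b+\ell_c$. In the same way the second part gives (N2) if $\ell_a$
and $\ell_{a'}$ are positive. If instead $\ell_{12}=0$, say, then (N1) gives
$\ell_{13}=\ell_{23}$ and
$\ell_{12}+\ell_{34}\le\ell_{23}+\ell_{24}=\ell_{13}+\ell_{24}$.

The first inequality in \eqref{eq.excess} is trivial if $\psi(b)=0$. Otherwise it
follows from \eqref{eq.tangent} and the first part of Lemma \ref{lem.boundary},
applied to $b$. The second inequality is trivial if $b=a$. If $\ell_b=0$, it follows
from the first inequality applied to $a$. In the remaining case the third part of Lemma
\ref{lem.boundary} and \eqref{eq.tangent} give
$|\psi(a)|-|\psi(b)|\le\ell_a-\ell_b$.
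\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.skein}]
Choose a boundary edge $a$ with $\rho=|\psi(a)|>0$. For $k\ge1$ let
$$
\Phi_k(w)=U(w)-\rho w_a-\frac1{2k}\sum_{e\ne a}w_e^2 .
$$
By the second part of Lemma \ref{lem.boundary}, $\Phi_k$ is bounded above. Choose
$w^k$ with $\Phi_k(w^k)\ge\sup\Phi_k-1/k$. By the first part of that lemma,
$\Phi_k(w+\one_a)\ge\Phi_k(w)$, so we may assume $w^k_a\ge k$.

Since $u$ is not identically $-\infty$, the numbers $\Phi_k(w^k)$ are bounded below
independently of $k$. Hence
$$
\frac1{2k}\sum_{e\ne a}(w^k_e)^2\le C''\Bigl(1+\sum_{e\ne a}w^k_e\Bigr)
$$
for a constant $C''$, and $w_e^k/k$ is bounded for $e\neq a$. Pass to a subsequence on
which $w^k_e/k$ tends to a limit $\ell_e$ for each $e\ne a$, and put $\ell_a=\rho$.
By the choice of $w^k$,
$$
U(w^k+\delta)-U(w^k)\le\rho\,\delta_a+
\sum_{e\ne a}\Bigl(\frac{w^k_e}{k}\delta_e+\frac{\delta_e^2}{2k}\Bigr)+\frac1k .
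$$
So $\ell$ is tangent to $U$. By Lemma \ref{lem.tangent} it lies in a normal cone, and
$\ell_e=|\psi(e)|$ for all three boundary edges.

These conditions define a rational polyhedron, because $r$ is rational. The polyhedron
is non-empty, so it contains a rational point. By Lemma \ref{lem.weights}, a sufficiently
divisible multiple of this point is the weight vector of a normal surface. Its weights on
the boundary are those of a positive number of parallel curves of slope $r$.
\end{proof}

\subsection{Growth of q-holonomic functions}

We now construct skein degrees. Let $\mathcal G$ be the space of sequences in $\BQ(A)$,
where two sequences are identified if they agree for all large $n$. A non-zero polynomial
in $x$ has only finitely many roots. So $\mathcal G$ is a vector space over the field
$\BQ(A,x)$, on which $y$ acts bijectively with $yx=A^2xy$.

For a framed link $L\subset X$ define $\phi(L)\in\mathcal G$ by
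$$
\phi(L)(n)=(-1)^n\langle S_n(K)\cup L\rangle .
$$
Then $\phi(\emptyset)=J$, and $\phi$ satisfies Kauffman's relations. For a simple closed
curve $\sigma=a\mu+b\lambda$, framed by $\partial X$, we have
\begin{equation}
\label{eq.torus}
\phi(\sigma\cdot L)=(-1)^{a+b}A^{ab}\,(x^ay^b+x^{-a}y^{-b})\,\phi(L).
\end{equation}
This is the action of the skein algebra of the torus on the solid torus around $K$, as
computed in \cite{FG}. Let $\V\subset\mathcal G$ be the span of all $\phi(L)$ over
$\BQ(A,x)$. The operators $y$ and $y^{-1}$ are combinations over this field of the
operators \eqref{eq.torus} for $\lambda$ and $\mu+\lambda$. So they preserve $\V$.

Let $\ord\, c$ be the order of vanishing of $c\in\BQ(A)$ at $A=-1$. For a real number
$\theta\ge0$ put
$$
\deg_\theta\sum_ic_i(A)x^i=\max_{c_i\neq0}\ (i-\theta\,\ord\,c_i).
$$
This extends to $\BQ(A,x)$ as the logarithm of a non-archimedean absolute value. It is
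preserved by $x\mapsto A^2x$, it vanishes on $\pm A^k$, and it is at most $0$ on
$\BQ[A^{\pm1}]$. Only $\theta=0$, the usual degree in $x$, is needed for Theorem
\ref{thm.main}.

A {\it $\theta$-degree} on a vector space is a function $\nu$ with values in
$\BR\cup\{-\infty\}$ such that
$$
\nu(v+v')\le\max(\nu(v),\nu(v')),\qquad \nu(cv)=\deg_\theta c+\nu(v).
$$

A function $f:\BZ^k\to\BQ(A)$ is {\it q-holonomic} if the following holds. Apply to $f$
all words of length at most $N$ in the shifts of the variables $n_i$, the multiplications
by $A^{n_i}$, and their inverses. Then the results span a space of dimension $O(N^k)$ over
$\BQ(A)$. We use two results of Garoufalidis and L\^e. The colored Jones function of a
framed link, extended by zero to negative colors, is q-holonomic in all the colors
\cite{GLe1,GLe2}; see also \cite{GLL}. The composition of a q-holonomic function with an
affine map $\BZ^l\to\BZ^k$ is q-holonomic \cite{GLe2}.

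\begin{lemma}
\label{lem.holonomic}
Let $f(n,m)$ be q-holonomic on $\BZ\times\BZ^p$. Then the sequences $f(\cdot,m)$ span a
finite-dimensional subspace of $\mathcal G$. For each $\theta$-degree $\nu$ on this
subspace there is $C$ with $\nu(f(\cdot,m))\le C(1+|m|)$ for all $m$.
\end{lemma}

\begin{proof}
We use induction on $p$; the case $p=0$ is trivial. The number of monomials of degree at
most $N$ in $x,A^{m_1},\dots,A^{m_p}$ and the shift of $m_1$ grows like $N^{p+2}$. So
there is a relation
$$
\sum_{j=0}^gc_j(A,x,A^{m_1},\dots,A^{m_p})\,f(\cdot,m+j\one_1)=0\qquad(m\in\BZ^p),
$$
where the $c_j$ are polynomials over $\BQ$ and $c_0c_g\ne0$. Write $c_j(m)$ for the
resulting element of $\BQ[A^{\pm1},x]$.

If $c_0(m)=0$, then two different monomials of $c_0$ with the same power of $x$ give the
same power of $A$. This puts $m$ on one of finitely many affine hyperplanes. The same holds
if $c_g(m-g\one_1)=0$. Let $\mathcal Z$ be the union of these hyperplanes and of the
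hyperplanes $m_1=i$ with $i\in\BZ$, $|i|\le g$.

A non-zero Laurent polynomial in $A$ with at most $M$ terms vanishes at $-1$ to order less
than $M$. Hence $|\deg_\theta c_j(m)|$ is bounded independently of $m$, whenever
$c_j(m)\ne0$. For $m\notin\mathcal Z$, the relation therefore expresses $f(\cdot,m)$ through
sequences $f(\cdot,m')$ with $|m'_1|<|m_1|$ and the other coordinates unchanged. The
coefficients have $\deg_\theta$ at most a constant $C_1$.

Repeating this, we write $f(\cdot,m)$ as a combination of sequences $f(\cdot,m')$ with
$m'\in\mathcal Z$ and $|m'|\le|m|$, whose coefficients have $\deg_\theta$ at most $C_1|m_1|$.
The integer points of each hyperplane of $\mathcal Z$, if there are any, form an affine lattice
of rank $p-1$. The induction hypothesis for these finitely many lattices completes the proof.
\end{proof}

Let $\Sk(H)$ be the Kauffman bracket skein module of $H$ over $\BQ[A^{\pm1}]$. Write
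$H=\Sigma\times I$, where the surface $\Sigma$ is made of a disc for each vertex and a band for
each edge of $\T$. The {\it multicurves} on $\Sigma$, that is, the systems of disjoint
non-contractible simple closed curves up to isotopy, form a basis of $\Sk(H)$ \cite{P}. The next
lemma is the leading term argument of Abdiel and Frohman \cite{AF}.

\begin{lemma}
\label{lem.pbw}
There are a framed link $\gamma_1\cup\dots\cup\gamma_p\subset H$ and a constant $C$ such that
every link with weights $w$ is a combination in $\Sk(H)$ of the elements
$S_{m_1}(\gamma_1)\cup\dots\cup S_{m_p}(\gamma_p)$ with $|m|\le C|w|$.
\end{lemma}

\begin{proof}
Split each vertex into a trivalent tree, so that $\Sigma$ thickens a trivalent graph. Multicurves
correspond bijectively to assignments of non-negative integers to the edges of this graph which
satisfy the triangle inequalities and have even sum at each vertex. Call the sum of all these
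integers the {\it size}. A link with weights $w$ resolves into multicurves of size $O(|w|)$.

The assignments form a finitely generated monoid. A multicurve is the sum of its components, so
there are simple closed curves $\gamma_1,\dots,\gamma_p$ which generate it. We place them at
different heights in $\Sigma\times I$.

Suppose a multicurve $\gamma$ is the sum of $m_i$ copies of $\gamma_i$, for $i=1,\dots,p$, in this
monoid. The stacked link $\gamma_1^{m_1}\cdots\gamma_p^{m_p}$ is obtained from $\gamma$, up to framing,
by inserting a braid along each edge of the trivalent graph. Resolve these braids. The vertical
smoothing gives $\gamma$ with a coefficient $\pm A^k$. Every other smoothing contains a turn-back and
gives a multicurve of smaller size. By induction, a multicurve of size $N$ is a combination of
stacked links with $\sum m_i\le N$. Finally $z^m$ is an integer combination of $S_0,\dots,S_m$.
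\end{proof}

We apply Lemma \ref{lem.holonomic} to the colored Jones function of the link
$K\cup\gamma_1\cup\dots\cup\gamma_p$. With Lemma \ref{lem.pbw} this gives

\begin{corollary}
\label{cor.growth}
The space $\V$ is finite-dimensional. For each $\theta$-degree $\nu$ on $\V$ there is $C$ such that
$\nu(\phi(L))\le C(1+|w|)$ for all links $L$ with weights $w$.
\end{corollary}

\subsection{Proofs of Theorems \ref{thm.main} and \ref{thm.limit}}

Let $\BK_\theta$ be the completion of $\BQ(A,x)$ with respect to $\deg_\theta$. Let $V$ be a
finite-dimensional space over $\BK_\theta$ with a bijection $y$ which is semilinear with respect
to an isometric automorphism of $\BK_\theta$. Call a $\theta$-degree {\it proper} if it is finite on
non-zero vectors. By the equivalence of norms, every $\theta$-degree on $V$ is at most any proper one
plus a constant. We use the standard slope decomposition of difference modules
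\cite[Chapter 14]{Ke}:
\begin{enumerate}
\item[(S1)] $V=\bigoplus_{s\in\BR}V_s$, where $yV_s=V_s$ and $V_s$ has a proper $\theta$-degree
$\nu_s$ with $\nu_s(yv)=\nu_s(v)+s$. We call the numbers $s$ with $V_s\ne0$ the {\it rates} of $y$
on $V$.
\item[(S2)] If $v,yv,\dots,y^{d-1}v$ is a basis of $V$ and $\sum_{j=0}^da_jy^jv=0$ with $a_d\neq 0$,
then $s$ is a rate if and only if $\max_j(\deg_\theta a_j+js)$ is attained at least twice.
\end{enumerate}
Fix a proper $\theta$-degree $\nu$. By (S1), $s$ is a rate if and only if some $v\ne0$ satisfies
$\nu(y^kv)=ks+O(1)$ for $k\in\BZ$. Hence a rate on an invariant subspace is a rate on $V$. Also by (S1),
the rates of $y^m$ are $m$ times the rates of $y$.

Let $\V_K\subset\V$ be the span of the shifts of $J$. Then (S2) applies to $\BK_\theta\otimes\V_K$,
with the coefficients $a_j$ of $R_K$.

\begin{proposition}
\label{prop.degree}
Let $r\in\BQ$ and let $-r$ be a rate of $y$ on $\BK_\theta\otimes\V_K$. Then there is a
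$\theta$-degree $\nu$ on $\V$ such that
\begin{equation}
\label{eq.monomial}
\nu(x^iy^jv)=\nu(v)+i-rj\qquad(i,j\in\BZ,\ v\in\V),
\end{equation}
and such that $u_\theta(L)=\nu(\phi(L))$ is a skein degree of slope $r$.
\end{proposition}

\begin{proof}
The number $-r$ is also a rate on $\BK_\theta\otimes\V$. Let $\nu$ be the projection to the summand of
this rate, followed by $\nu_{-r}$. Then \eqref{eq.monomial} holds. The vectors $\phi(L)$ span, so
$u_\theta$ is not identically $-\infty$. A change of framing multiplies $\phi(L)$ by $\pm A^k$, and the
coefficients of Kauffman's relation have the same form. So $u_\theta$ does not depend on the framing and
satisfies (D1). Property (D2) follows from \eqref{eq.torus} and \eqref{eq.monomial}: the two terms in
\eqref{eq.torus} have degrees $u_\theta(L)\pm\psi(\sigma)$. Property (D3) is Corollary \ref{cor.growth}.
\end{proof}

Taking the mirror image of $K$ replaces $A$ by $A^{-1}$ and $x$ by $x^{-1}$. It exchanges the highest and
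the lowest degree and changes the sign of all slopes. So in the proofs of Theorems
\ref{thm.main}--\ref{thm.ess} we assume that the Jones slope $r$ comes from the lowest degree in $t$.
This means that the highest degree $\delta(n)=\deg_AJ_n$ is a polynomial $-rn^2+\beta n+\beta'$ for all large
$n\equiv n_0\pmod m$. The next lemma is essentially contained in \cite{G3}.

\begin{lemma}
\label{lem.rate}
The number $-r$ is a rate of $y$ on $\BK_0\otimes\V_K$.
\end{lemma}

\begin{proof}
Let $\V'$ be the span of the vectors $y^{mj}J$, $j\in\BZ$. For $v\in\V'$ put
$$
\nu'(v)=\limsup_{n\to\infty,\ n\equiv n_0}\frac{\deg_Av(n)-\delta(n)}{2n}.
$$
We have $\nu'(J)=0$, $\nu'(y^mv)=\nu'(v)-rm$ and $\nu'(cv)=\deg_0c+\nu'(v)$. The ultrametric inequality is
clear. So $\nu'$ never equals $+\infty$, and it is a $0$-degree. It extends by continuity to
$\BK_0\otimes\V'$.

Decompose this space with respect to $y^m$ by (S1). If $v$ lies in the summand of rate $s$, then
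$$
\nu'(v)-rmj=\nu'(y^{mj}v)\le sj+O(1)\qquad\text{for all }j\in\BZ .
$$
So $\nu'(v)=-\infty$ unless $s=-rm$. Since $\nu'(J)=0$, the number $-rm$ is a rate of $y^m$ on
$\BK_0\otimes\V'$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemma \ref{lem.rate} and Proposition \ref{prop.degree} there is a skein degree of slope $r$. Apply
Theorem \ref{thm.skein}.
\end{proof}

\begin{lemma}
\label{lem.constant}
The rates of $y$ on $\BK_\theta\otimes\V_K$ do not depend on $\theta\ge0$.
\end{lemma}

\begin{proof}
Let $g_\theta$ be the least concave function on $[0,d]$ with $g_\theta(j)\ge\deg_\theta a_j$ for all $j$.
By (S2) the rates are the numbers $g_\theta(j-1)-g_\theta(j)$, $1\le j\le d$. Each of them is a continuous
function of $\theta$, and it is rational when $\theta$ is rational. Fix $\T$. By Proposition
\ref{prop.degree} and Theorem \ref{thm.skein}, its values at rational $\theta$ lie in the finite set
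$-N(\T)$. So it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
Write $R_K=\sum c_{ij}(A)x^iy^j$. By Lemmas \ref{lem.rate} and \ref{lem.constant} and by (S2), for every
$\theta$ the maximum of $i-rj-\theta\,\ord\,c_{ij}$ is attained for two different values of $j$. If $\theta$
is large, it can be attained only where $c_{ij}(-1)\ne0$. Hence $r$ is a slope of $\overline R_K$.
\end{proof}

\subsection{Balanced surfaces: proof of Theorem \ref{thm.ess}}

From now on $\T$ has one vertex. The {\it growth} of a skein degree is
$$
\kappa=\limsup_{|w|\to\infty}U(w)/|w| .
$$
It is finite by (D3), and it is positive by the first part of Lemma \ref{lem.boundary}.

\begin{lemma}
\label{lem.balanced}
There is a balanced tangent vector $\ell$ with $|\ell|=\kappa$.
\end{lemma}

\begin{proof}
Choose $v^k\in\BN^E$ with $|v^k|\to\infty$ and $U(v^k)/|v^k|\to\kappa$, and put
$\epsilon_k=\kappa/|v^k|$. Let $w^k$ maximize $U(w)-\frac12\epsilon_k|w|^2$. Comparison with $v^k$ gives
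$$
\epsilon_kU(w^k)-\tfrac12|\epsilon_kw^k|^2\ge\tfrac12\kappa^2+o(1).
$$
For every $\eta>0$ we have $U(w)\le(\kappa+\eta)|w|+O(1)$. So $\epsilon_kw^k$ is bounded, and a subsequence
converges to a vector $\ell$ with $\kappa|\ell|-\frac12|\ell|^2\ge\frac12\kappa^2$. Hence $|\ell|=\kappa$. As
in the proof of Theorem \ref{thm.skein}, $\ell$ is tangent along this subsequence. In particular it is normal.

Suppose that a component $Q$ of $\Gamma(\ell)$ has more than half of the weight. By (N1), both sides of a cut
corner have positive weight, so all ends in $Q$ have positive weight. Let $w=w^k$ with $k$ large. The strands
in the tubes end in points on the boundary of the vertex ball. Call a point {\it red} if it belongs to an end in
$Q$. Since $\epsilon_kw^k\to\ell$, more than half of the points are red.

For each side of each face, provided that $\ell$ is positive on that side, reserve a separate strand and put
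it next to the face. On the boundary of the ball draw a tree $Y$ whose vertices are the red points and which
avoids the other points. We use edges of two kinds:
\begin{itemize}
\item arcs inside the end of a single tube;
\item for each corner in a spanning tree of $Q$, the arc along this corner which joins the strands reserved for
its two sides.
\end{itemize}
Call a link with weights $w$ {\it short} if its tangle in the ball contains a cap parallel to an edge of $Y$.
A cap of the first kind can be pulled through its tube, which gives weights $w-2\cdot\one_e$. A cap of the second
kind can be pushed across the face, together with its two strands, which gives weights
$w-\one_a-\one_b+\one_c$. In both cases $\ell\cdot w$ decreases. By \eqref{eq.tangent}, if $k$ is large there is a
number $B<U(w)$ with $u\le B$ on all short links.

Let $\Delta$ be a thin disc neighbourhood of $Y$. The braid group of the red points in $\Delta$ acts on links with
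weights $w$, by inserting a braid just inside the ball. It is generated by the half twists along the edges of $Y$.
One smoothing of such a half twist gives back the original link, and the other gives a short link. So by (D1) the
function $\max(u,B)$ is invariant under the braid group. This group is transitive on the isotopy classes of simple
arcs in $\Delta$ which join two red points and avoid the others. Therefore $u\le B$ on every link with a cap parallel
to any such arc.

Now identify the ball with $D^2\times I$ so that all the points lie on the circle $\partial D^2\times\{\frac12\}$,
and so that $\Delta$ meets this circle in one interval. Resolve the tangle of an arbitrary link with weights $w$. The
red points are consecutive and form a majority, so each resulting non-crossing chord diagram joins two neighbouring red
points. Hence $U(w)\le B$, a contradiction.
\end{proof}

Let $r$ be our Jones slope. By Lemmas \ref{lem.rate} and \ref{lem.constant} and Proposition \ref{prop.degree}, we have
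a skein degree $u_\theta$ of slope $r$ for every $\theta\geq 0$. Let $\kappa_\theta$ be its growth.

\begin{lemma}
\label{lem.classical}
If $r$ is not a slope of $\Ap_K$, then $\kappa_\theta\to\infty$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
Multiply $\Ap_K$ by a non-zero polynomial in $\BQ[x]$ so that the product $p_0$ vanishes on all pairs of eigenvalues.
Put $p=p_0(x,y)p_0(x^{-1},y^{-1})$. Then $r$ is not a slope of $p$.

At $A=-1$ the skein module of a 3-manifold is a commutative algebra under union of links. Over $\BC$ and modulo nilpotents
it is the ring of $SL_2(\BC)$-characters, a knot corresponding to minus its trace \cite{Bu,PS}. The symmetric polynomial
$p$ is a rational combination of powers of the functions $x^ay^b+x^{-a}y^{-b}$ with $a,b$ coprime. So it is represented by
a rational combination $Z$ of multicurves on $\partial X$. After replacing $p$ by a power, we may assume that $Z$ vanishes in
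the skein module of $X$ at $A=-1$. By \eqref{eq.torus} we have $\phi(Z\cdot L)=\hat Z\phi(L)$, where $\hat Z$ is a Laurent
polynomial in $x,y$ over $\BQ[A^{\pm1}]$ which equals $p$ at $A=-1$.

Let $\F_N\subset\Sk(H)$ be the span of the links with weights $w$ such that $\sum_ew_e\le N$. It is spanned by a subset of the
basis of multicurves, so it is a direct summand.

\medskip\noindent
{\bf Claim.} There is a constant $C_0\geq1$ such that $\hat Z\phi(\F_N)\subset(A+1)\,\phi(\F_{N+C_0})$ for all $N$.

\medskip\noindent
{\bf Proof of Claim.}
Isotope the multicurves of $Z$ along $\partial X$ into $H$. The kernel of the map from the skein module of $H$ to that of $X$ is
spanned by handle slides \cite{P}. Hence
$$
Z\equiv\sum_jc_j(Y_j-Y_j')\pmod{(A+1)\Sk(H)},
$$
where $c_j\in\BQ$ and $Y'_j$ is obtained from the link $Y_j$ by one slide over a 2-handle. Let $H'\subset\operatorname{int}H$ be
a thin neighbourhood of a copy of the 1-skeleton. We choose it disjoint from these finitely many links, from the bands of the
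slides, and from a collar of $\partial X$ containing $Z$. Every link $L$ of total weight at most $N$ can be moved into $H'$ with
the same weights. The element
$$
Z\cup L-\sum_jc_j(Y_j\cup L-Y'_j\cup L)
$$
lies in $\F_{N+C_0}$, where $C_0$ does not depend on $L$ or $N$. It vanishes at $A=-1$, because union is a well defined product
there. As $\F_{N+C_0}$ is a direct summand, the element lies in $(A+1)\F_{N+C_0}$. Finally $Y_j\cup L$ and $Y_j'\cup L$ are
isotopic in $X$, so $\phi$ maps the element to $\hat Z\phi(L)$. This proves the Claim.

\medskip
The function $i-rj$ has a unique maximum on the monomials of $p$, and this maximum is non-negative since $p$ is symmetric. All
monomials of $\hat Z$ which do not occur in $p$ have coefficients divisible by $A+1$. So for large $\theta$ a single term of
$\hat Z$ dominates, and \eqref{eq.monomial} gives $\nu(\hat Zv)\ge\nu(v)$ for all $v\in\V$. Take a link $L\in\F_N$ with
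$u_\theta(L)$ finite. By the Claim, as $k\to\infty$,
$$
u_\theta(L)\le\nu(\hat Z^k\phi(L))\le-k\theta+(\kappa_\theta+o(1))(N+kC_0).
$$
Hence $\kappa_\theta\ge\theta/C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ess}]
Suppose that $r$ is not a slope of $\Ap_K$. For $\theta=1,2,\dots$ let $\ell^\theta$ be the vector given by Lemma
\ref{lem.balanced} for $u_\theta$. By Lemma \ref{lem.classical}, $|\ell^\theta|\to\infty$. Since $\psi$ vanishes on no boundary edge,
\eqref{eq.excess} gives a number $D_\theta\ge0$ with
$$
\ell^\theta_e=|\psi(e)|+D_\theta\qquad\text{for all three boundary edges }e.
$$
Pass to a subsequence on which all $\ell^\theta$ lie in one normal cone $\mathcal C$, all $\Gamma(\ell^\theta)$ equal one graph
$\Gamma$, and $\ell^\theta/|\ell^\theta|$ tends to a limit $\ell^\infty$.

Consider the vectors of $\mathcal C$ which have equal weights on the three boundary edges, cut no corner outside $\Gamma$, and give each
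component of $\Gamma$ at most half of the total weight. They form a rational polyhedral cone, and they are all balanced. This cone contains
$\ell^\infty\ne0$, so it contains a non-zero vector with even integer entries. The normal surface $F_0$ of this vector is balanced, and its
boundary curves are trivial.

Next consider the vectors of $\mathcal C$ whose boundary weights are $|\psi(e)|+D$ for some $D\ge0$. They form a non-empty rational
polyhedron. A sufficiently divisible multiple of a rational point in it gives a normal surface, whose boundary consists of a positive number
of curves of slope $r$ and possibly some trivial curves. By Lemma \ref{lem.weights} this surface is compatible with $F_0$.
\end{proof}

\begin{remark}
Inequality \eqref{eq.tangent} controls only bounded changes of the weights. To make use of a compressing disc, one would like to pull all
strands out of it, and their number is not bounded. This is where the argument stops short of the Slope Conjecture.
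\end{remark}

\end{document}
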